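\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\En}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title{On Log-Concavity of $\gamma$-Polynomials of Preorders}
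\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thawinrak conjectured that the $\gamma$-polynomial of every preorder is strongly log-concave. We prove, for every preorder, that its $\gamma$-polynomial is strictly log-concave at each index $1\le k\le (d-3)/2$, where $d$ is the degree. In this range the conjectured inequality holds up to a factor of $1-4/d$. We also prove a Mason-type inequality at every index, which implies that the partial sums of the coefficients are log-concave.

Both results hold for the distance distributions of a larger family of $M$-convex sets. They follow from a sum-of-squares identity, modeled on Reilly's formula, that relates three consecutive levels of such a set. The full conjecture is not settled here.
\end{abstract}

\noindent\textbf{Keywords:} polymatroid, preorder polytope, $\gamma$-polynomial, log-concavity, Reilly formula

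\section{Introduction}

Many log-concavity theorems for matroids and polymatroids are proved by specializing a Lorentzian polynomial. This works well when lattice points are counted by a sum of coordinates, and it is less clear what to do for a nonlinear statistic. In this paper we study one such statistic, the distance to a fixed lattice point, which arises in the theory of support enumerators.

The \emph{support enumerator} of an integral polymatroid counts its lattice points by their number of positive coordinates. Thawinrak \cite{Thawinrak} posed two log-concavity conjectures about these polynomials. The first extends the strong Mason conjecture, proved in \cite{ALOV,BH}, to polymatroids. It was recently established by Hou and Thawinrak \cite{HT}. The second concerns the palindromic support enumerators. By \cite[Theorem 3]{Thawinrak}, these are the support enumerators $F_\tau$ of the preorder polytopes of Athanasiadis and Chapoton \cite{AC}.

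\begin{definition}\label{def:gamma}
Let $\tau$ be a preorder $\preceq$ on $[n]:=\{1,\dots,n\}$. A pair $(S,T)$ of disjoint subsets of $[n]$ is \emph{matchable} if there is a bijection $\sigma:S\to T$ with $s\preceq\sigma(s)$ for all $s\in S$. Let $\gamma_k$ be the number of matchable pairs with $|S|=|T|=k$. The \emph{$\gamma$-polynomial} of $\tau$ is $\gamma_\tau(t):=\sum_k\gamma_kt^k$.
\end{definition}

The name comes from the expansion $F_\tau(t)=\sum_k\gamma_kt^k(1+t)^{n-2k}$ in \cite[Theorem 6]{Thawinrak}; see also \cite{Zhong}. The degree of $\gamma_\tau$ is the largest number of disjoint pairs of comparable elements.

\begin{conjecture}[{\cite[Conjecture 5.7]{Thawinrak}}]\label{conj:main}
For a preorder on $[n]$, $q=\lfloor n/2\rfloor$, and $1\le k\le q-1$, one has
\begin{equation}\label{eq:conj}
\gamma_k^2\ \ge\ \Bigl(1+\frac1k\Bigr)\Bigl(1+\frac1{q-k}\Bigr)\gamma_{k-1}\gamma_{k+1}.
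\end{equation}
\end{conjecture}

The conjecture holds for posets with no three-element chain \cite[Theorem 1 and Lemma 5.6]{Thawinrak}. There, $S$ and $T$ are drawn from two disjoint ground sets, and \eqref{eq:conj} is an instance of the inequality of Stanley \cite{Stanley} for matroid bases, in the general form given by \cite{BH}; see also \cite{RU}. In an arbitrary preorder, an element may lie in $S$ for one pair and in $T$ for another, and this reduction is no longer available. Our main result applies to all preorders.

\begin{theorem}[Log-concavity in the lower half]\label{thm:half}
Let $\tau$ be a preorder on $[n]$, and let $d$ be the degree of $\gamma_\tau$. Then, for all $1\le k\le (d-3)/2$,
\begin{equation}\label{eq:half}
\gamma_k^2\ \ge\ \Bigl(1+\frac1k\Bigr)\Bigl(1+\frac1{n-2k+1}\Bigr)\Bigl(1-\frac1{d-k}\Bigr)\gamma_{k-1}\gamma_{k+1}.
\end{equation}
In particular, in this range $\gamma_k^2>\gamma_{k-1}\gamma_{k+1}$, and \eqref{eq:conj} holds after its right side is multiplied by $1-4/d$.
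\end{theorem}

A disjoint union of $d$ two-element chains has $\gamma_\tau(t)=(1+t)^d$ and attains equality in \eqref{eq:conj}. Thus the constant in Theorem~\ref{thm:half} is asymptotically best possible as $d\to\infty$, uniformly in $k$. Our second result has no restriction on the index.

\begin{theorem}[A Mason-type inequality at every index]\label{thm:sums}
Let $\tau$ be a preorder, let $d$ be the degree of $\gamma_\tau$, and write $\Gamma_k:=\gamma_0+\dots+\gamma_k$. Then, for all $1\le k\le d-1$,
\[
\frac{(k+1)\gamma_{k+1}}{\Gamma_k}\ \le\ \frac{k\gamma_k}{\Gamma_{k-1}}.
\]
Consequently, $\Gamma_0,\dots,\Gamma_d$ is log-concave. Moreover, if $\gamma_k$ is at most the average of $\gamma_0,\dots,\gamma_{k-1}$, then $\gamma_k\ge\gamma_{k+1}\ge\dots\ge\gamma_d$.
\end{theorem}

These theorems fall short of Conjecture~\ref{conj:main} in two ways. We do not obtain the exact constant in \eqref{eq:conj}, and we do not prove log-concavity for $k>(d-3)/2$.

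We deduce both results from statements about $M$-convex sets (Theorems~\ref{thm:general-half} and~\ref{thm:general-sums}). The main tool is an identity for an arbitrary function on three consecutive levels (Proposition~\ref{prop:reilly}), which we apply to the solution of a discrete Poisson equation. This strategy is borrowed from the proof of the Brunn--Minkowski inequality through Reilly's formula by Kolesnikov and Milman \cite{KM}. The local computation is a discrete Bochner identity in the spirit of \cite{BCDP}. For related methods, see \cite{SvH} on mixed volumes and \cite{ChenLiu,ChenWang} on discrete measures. The nonlinearity of our statistic produces exactly one term of the wrong sign. We cancel it by telescoping to obtain Theorem~\ref{thm:sums}, and by transporting it to the next level to obtain Theorem~\ref{thm:half}.

\section{Preliminaries}

\subsection{\texorpdfstring{$M$}{M}-convex sets}

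Let $\ee_1,\dots,\ee_n$ be the standard basis of $\R^n$, and write $\ee_A:=\sum_{i\in A}\ee_i$ and $\xx(A):=\sum_{i\in A}x_i$.

\begin{definition}
A nonempty finite set $B\subset\Z^n$ is \emph{$M$-convex} if it has the following \emph{exchange property}: whenever $\xx,\ww\in B$ and $x_i>w_i$, there is an index $j$ with $x_j<w_j$ and $\xx-\ee_i+\ee_j\in B$. We call $B$ \emph{centered} if $\mathbf 0\in B\subseteq\{-1,0,1\}^n$.
\end{definition}

Up to translation, the $M$-convex sets are the sets of lattice points in base polytopes of integral polymatroids. By repeated exchange, all points of an $M$-convex set have the same coordinate sum. Hence a centered set $B$ is the disjoint union of its \emph{levels}
\[
B_k:=\{\xx\in B:\xx\text{ has }k\text{ coordinates }1\text{ and }k\text{ coordinates }-1\}.
\]
We set $b_k:=|B_k|$. This is the number of points of $B$ at $\ell_1$-distance $2k$ from $\mathbf 0$.

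\begin{definition}
An ordered pair $(i,l)$ of distinct indices is \emph{free} for a centered $M$-convex set $B$ if $\xx-\ee_i+\ee_l\in B$ for every $\xx\in B$ with $x_i=x_l=0$.
\end{definition}

The next lemma is the familiar description of polymatroids of rank two by their parallel classes (see, for example, \cite{BH}).

\begin{lemma}\label{lem:rank-two}
Let $B$ be $M$-convex and $\zz\in\Z^n$. Put
\[
E(\zz):=\{(i,j)\in[n]^2:\zz+\ee_i+\ee_j\in B\},
\]
and let $V(\zz)$ be the set of indices that occur in $E(\zz)$. There are pairwise disjoint sets $C_1,\dots,C_r\subseteq V(\zz)$, with $r\ge0$, such that $E(\zz)=V(\zz)^2\setminus(C_1^2\cup\dots\cup C_r^2)$.
\end{lemma}

\begin{proof}
The complement of $E(\zz)$ in $V(\zz)^2$ is a symmetric relation, so it suffices to show that it is transitive. Suppose that $(i,j)$ and $(j,l)$ lie in this complement, but $(i,l)\in E(\zz)$. Choose $m$ with $(j,m)\in E(\zz)$. Then $m\notin\{i,l\}$. The exchange property, applied to $\zz+\ee_j+\ee_m$ and $\zz+\ee_i+\ee_l$ at the index $m$, gives $(j,i)\in E(\zz)$ or $(j,l)\in E(\zz)$. This is a contradiction.
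\end{proof}

\subsection{The \texorpdfstring{$M$}{M}-convex set of a preorder}

For a preorder $\tau$ on $[n]$, define
\[
B(\tau):=\{\ee_T-\ee_S:(S,T)\text{ is matchable}\}.
\]
The description of this set by inequalities is contained in \cite[Proposition 5.4]{Thawinrak}. We include a proof for completeness.

\begin{lemma}\label{lem:preorder}
The set $B(\tau)$ is a centered $M$-convex set with $b_k=\gamma_k$ for all $k$. It has $\deg\gamma_\tau$ pairwise disjoint free pairs.
\end{lemma}

\begin{proof}
We first claim that $\xx=\ee_T-\ee_S$, with $S\cap T=\emptyset$, lies in $B(\tau)$ if and only if $\xx([n])=0$ and $\xx(I)\le0$ for every order ideal $I$. These conditions are necessary, since an ideal that contains $\sigma(s)$ also contains $s$. Conversely, assume that they hold. For $T'\subseteq T$, the ideal $I$ generated by $T'$ satisfies $|T'|\le|T\cap I|\le|S\cap I|$. This is Hall's condition, so $(S,T)$ is matchable.

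Now let $\xx,\ww\in B(\tau)$ with $x_i>w_i$. The ideals $I$ with $\xx(I)=0$ are closed under union, so there is a largest such ideal $J$ avoiding $i$. Since $\ww([n]\setminus J)\ge0=\xx([n]\setminus J)$ and $i\notin J$, some $j\notin J$ has $x_j<w_j$. Every ideal $I$ that contains $j$ but not $i$ has $\xx(I)\le-1$. Thus $\xx-\ee_i+\ee_j\in B(\tau)$.

Finally, if $i\preceq l$ and $i\ne l$, then $(i,l)$ is free by Definition~\ref{def:gamma}. A matchable pair of maximum size supplies $\deg\gamma_\tau$ disjoint pairs $(s,\sigma(s))$ of this kind.
\end{proof}

\section{A discrete Reilly formula}

In the rest of the paper, $B$ is a centered $M$-convex set in $\Z^n$.

\subsection{The identity}

Let $g:B\to\R$ be a function. For $\yy\in\Z^n$, put $N(\yy):=\{j:\yy+\ee_j\in B\}$. If $N(\yy)\ne\emptyset$, let $\bar g(\yy)$ be the average of $g(\yy+\ee_j)$ over $j\in N(\yy)$. For $\xx\in B$ and $j\in[n]$, define
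\[
\varphi_j(\xx):=g(\xx)-\bar g(\xx-\ee_j).
\]
By construction,
\begin{equation}\label{eq:zero-sum}
\sum_{j\in N(\yy)}\varphi_j(\yy+\ee_j)=0\qquad\text{for all }\yy\in\Z^n.
\end{equation}
For $\zz\in\Z^n$, we set
\[
Q(\zz):=\sum_{(i,j)\in E(\zz)}\varphi_i(\zz+\ee_i+\ee_j)\,\varphi_j(\zz+\ee_i+\ee_j).
\]

\begin{lemma}\label{lem:local}
For each $\zz\in\Z^n$, there are real numbers $h_\zz(j)$ for $j\in V(\zz)$ and $\delta_\zz(i,j)$ for $(i,j)\in E(\zz)$ such that
\begin{equation}\label{eq:decomposition}
\varphi_j(\zz+\ee_i+\ee_j)=\delta_\zz(i,j)+h_\zz(j)\qquad\text{for all }(i,j)\in E(\zz)
\end{equation}
and, with $C_1,\dots,C_r$ as in Lemma~\ref{lem:rank-two},
\begin{equation}\label{eq:local}
Q(\zz)=\sum_{(i,j)\in E(\zz)}\delta_\zz(i,j)^2+\sum_{a=1}^r\Bigl(\sum_{j\in C_a}h_\zz(j)\Bigr)^2.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $E:=E(\zz)$ is nonempty. Let $\kappa$ be the average of $\bar g(\zz+\ee_j)$ over $j\in V(\zz)$, and put
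\[
h_j:=\bar g(\zz+\ee_j)-\kappa,\qquad
\delta_{ij}:=g(\zz+\ee_i+\ee_j)-\bar g(\zz+\ee_i)-\bar g(\zz+\ee_j)+\kappa.
\]
Then \eqref{eq:decomposition} holds, $\delta_{ij}=\delta_{ji}$, and $\sum_jh_j=0$. By \eqref{eq:zero-sum} at $\yy=\zz+\ee_i$, we have
\[
\sum_{j:(i,j)\in E}(\delta_{ij}+h_j)=0\qquad\text{for each }i.
\]
Using this relation twice, we obtain
\[
Q(\zz)=\sum_E(\delta_{ij}+h_i)(\delta_{ij}+h_j)
=\sum_E\delta_{ij}^2+\sum_E\delta_{ij}h_j
=\sum_E\delta_{ij}^2-\sum_Eh_ih_j.
\]
Since $\sum_jh_j=0$, Lemma~\ref{lem:rank-two} gives $\sum_Eh_ih_j=-\sum_a\bigl(\sum_{j\in C_a}h_j\bigr)^2$.
\end{proof}

We now add up the local terms along one level. For $\xx\in B$, define
\[
D(\xx):=\sum_{j:x_j=1}\varphi_j(\xx)\qquad\text{and}\qquad U(\xx):=\sum_{j:x_j=0}\varphi_j(\xx).
\]
We also define the energies
\[
\En^+_k:=\sum_{\xx\in B_k}\ \sum_{j:x_j=1}\varphi_j(\xx)^2\qquad\text{and}\qquad
\En^0_k:=\sum_{\xx\in B_k}\ \sum_{j:x_j=0}\varphi_j(\xx)^2.
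\]
For $k\ge1$, let $Z_k$ be the set of points of $\{-1,0,1\}^n$ with $k-1$ coordinates $1$ and $k+1$ coordinates $-1$. Put $Q_k:=\sum_{\zz\in Z_k}Q(\zz)$. By Lemma~\ref{lem:local}, $Q_k\ge0$.

\begin{proposition}[Reilly formula]\label{prop:reilly}
For every $g:B\to\R$ and every $k\ge1$,
\begin{equation}\label{eq:reilly}
\sum_{B_{k+1}}D^2+2\sum_{B_k}DU+\sum_{B_{k-1}}U^2=Q_k+\En^+_{k+1}-\En^+_k+\En^0_{k-1}.
\end{equation}
\end{proposition}

\begin{proof}
The quantity $Q_k$ is the sum of $\varphi_i(\xx)\varphi_j(\xx)$ over all triples $(\xx,i,j)$ with $\xx\in B$ and $\xx-\ee_i-\ee_j\in Z_k$. These triples are of exactly four kinds.
\begin{enumerate}
\item $\xx\in B_{k+1}$, $i\ne j$, and $x_i=x_j=1$. These contribute $\sum_{B_{k+1}}D^2-\En^+_{k+1}$.
\item $\xx\in B_k$ and $\{x_i,x_j\}=\{0,1\}$. These contribute $2\sum_{B_k}DU$.
\item $\xx\in B_{k-1}$, $i\ne j$, and $x_i=x_j=0$. These contribute $\sum_{B_{k-1}}U^2-\En^0_{k-1}$.
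\item $\xx\in B_k$, $i=j$, and $x_j=1$. These contribute $\En^+_k$.
\end{enumerate}
Adding the four contributions gives \eqref{eq:reilly}.
\end{proof}

The only negative term on the right side of \eqref{eq:reilly} is $-\En^+_k$. It comes from triples of the fourth kind, in which one coordinate passes from $1$ to $-1$.

\subsection{The Poisson equation}

Let $Y_r$ be the set of $\yy\in\{-1,0,1\}^n$ with $r$ coordinates $1$, $r+1$ coordinates $-1$, and $N(\yy)\ne\emptyset$. For $\xx\in B$, we have $\xx-\ee_j\in Y_r$ precisely when either $\xx\in B_{r+1}$ and $x_j=1$, or $\xx\in B_r$ and $x_j=0$. Summing \eqref{eq:zero-sum} over $Y_r$ therefore gives
\begin{equation}\label{eq:conservation}
\sum_{B_{r+1}}D+\sum_{B_r}U=0.
\end{equation}

For $0\le a<c$, let $G_{a,c}$ be the graph on $B_a\cup\dots\cup B_c$ in which $\yy+\ee_i$ and $\yy+\ee_j$ are adjacent whenever $\yy\in Y_a\cup\dots\cup Y_{c-1}$ and $i,j\in N(\yy)$ are distinct.

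\begin{lemma}\label{lem:poisson}
Suppose that $G_{a,c}$ is connected. Let $\psi$ be a real function on its vertices whose values add up to zero. Then there is a function $g:B\to\R$ such that
\[
U=\psi\ \text{ on }B_a,\qquad D+U=\psi\ \text{ on }B_r\ \text{ for }a<r<c,\qquad D=\psi\ \text{ on }B_c.
\]
\end{lemma}

\begin{proof}
Write $X:=B_a\cup\dots\cup B_c$ and $Y:=Y_a\cup\dots\cup Y_{c-1}$. The required equations say that $Lg=\psi$, where
\[
Lg(\xx):=\sum_{j:\xx-\ee_j\in Y}\varphi_j(\xx)\qquad(\xx\in X).
\]
This depends only on $g|_X$, so $L$ is a linear operator on $\R^X$. For $g,g'\in\R^X$,
\[
\sum_{\xx\in X}g'(\xx)Lg(\xx)=\sum_{\yy\in Y}\sum_{j\in N(\yy)}\bigl(g'(\yy+\ee_j)-\bar g'(\yy)\bigr)\bigl(g(\yy+\ee_j)-\bar g(\yy)\bigr).
\]
Thus $L$ is symmetric. By connectivity, its kernel consists of the constant functions. Its image is therefore the space of functions with sum zero. We extend a solution by zero outside $X$.
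\end{proof}

\begin{lemma}\label{lem:connected}
The graph $G_{0,c}$ is connected for every $c\ge1$. If $k\ge1$ and $B$ has at least $2k+1$ pairwise disjoint free pairs, then $G_{k-1,k+1}$ is connected.
\end{lemma}

\begin{proof}
Let $\xx\in B_r$ with $r\ge1$, and let $x_i=1$. An exchange toward $\mathbf 0$ at the index $i$ joins $\xx$ to a point of $B_{r-1}$ through $\xx-\ee_i\in Y_{r-1}$. This proves the first statement.

For the second, fix $2k+1$ disjoint free pairs. Call $\ww$ \emph{standard} if it is the sum of $\ee_l-\ee_i$ over $k$ of these pairs $(i,l)$. Standard points lie in $B_k$. We claim that a vertex $\xx$ is connected to a standard point $\ww$ provided that
\begin{equation}\label{eq:compatible}
x_i\le0\quad\text{whenever}\quad w_i=-1.
\end{equation}
Assume that $\xx\ne\ww$, and choose an index $i$ with $x_i>w_i$ as follows.
\begin{itemize}
\item If $\xx\in B_{k+1}$, choose $i$ with $x_i=1$ and $w_i\ne1$.
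\item If $\xx\in B_k$, choose any $i$ with $x_i>w_i$.
\item If $\xx\in B_{k-1}$, choose $i$ with $w_i=-1$ and $x_i\ne-1$. Then $x_i=0$ by \eqref{eq:compatible}.
\end{itemize}
In each case $\xx-\ee_i\in Y_{k-1}\cup Y_k$. The exchange property thus gives a neighbor of $\xx$ that lies coordinatewise between $\xx$ and $\ww$. This neighbor is closer to $\ww$ and still satisfies \eqref{eq:compatible}, so the claim follows by induction.

A vertex $\xx$ has at most $k+1$ coordinates equal to $1$, so \eqref{eq:compatible} holds for some standard $\ww$. Any two standard points also satisfy \eqref{eq:compatible}. Hence the graph is connected.
\end{proof}

\section{Log-concavity in the lower half}

Whenever $b_{k-1}>0$, we write $\rho_k:=kb_k/b_{k-1}$. For $B=B(\tau)$, the inequality \eqref{eq:conj} then reads $\rho_{k+1}\le\frac{q-k}{q-k+1}\rho_k$. We prove the following.

\begin{theorem}[A ratio inequality]\label{thm:general-half}
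Let $B\subseteq\{-1,0,1\}^n$ be a centered $M$-convex set with $d$ pairwise disjoint free pairs. Then, for all $1\le k\le(d-3)/2$,
\[
d-k\ \le\ \rho_{k+1}\ \le\ 1+\frac{n-2k+1}{n-2k+2}\,\rho_k.
\]
\end{theorem}

The proof rests on a lemma that controls the negative term in \eqref{eq:reilly}. We state it now and prove it at the end of the section.

\begin{lemma}[Transport to the next level]\label{lem:transport}
Under the hypotheses of Theorem~\ref{thm:general-half}, we have $(d-k)b_k\le(k+1)b_{k+1}$. Moreover, every $g:B\to\R$ satisfies
\begin{equation}\label{eq:transport}
\sum_{\xx\in B_k}\ \sum_{j:x_j=1}\bigl(\varphi_j(\xx)-1\bigr)^2\ \le\ Q_k+\sum_{\xx\in B_{k+1}}\ \sum_{j:x_j=1}\bigl(\varphi_j(\xx)-1\bigr)^2.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general-half}]
The free pairs show that $b_0,\dots,b_d$ are positive. The lower bound on $\rho_{k+1}$ is part of Lemma~\ref{lem:transport}. For the upper bound, use Lemmas~\ref{lem:poisson} and~\ref{lem:connected} to choose $g$ such that
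\[
D=k+1\ \text{ on }B_{k+1},\qquad U=-\rho_k\ \text{ on }B_{k-1},\qquad D+U\ \text{ is constant on }B_k.
\]
The constant is the one that makes the prescribed values add up to zero. By \eqref{eq:conservation},
\begin{equation}\label{eq:totals}
\sum_{B_k}D=\rho_kb_{k-1}=kb_k\qquad\text{and}\qquad\sum_{B_k}U=-(k+1)b_{k+1}.
\end{equation}

Since $D+U$ is constant on $B_k$, the covariance of $D$ and $U$ on $B_k$ is nonpositive. Thus
\[
\sum_{B_k}DU\le\frac1{b_k}\Bigl(\sum_{B_k}D\Bigr)\Bigl(\sum_{B_k}U\Bigr)=-k(k+1)b_{k+1}.
\]
Also $\sum_{B_{k-1}}U^2=\rho_k^2b_{k-1}=kb_k\rho_k$. The left side of \eqref{eq:reilly} is therefore at most
\begin{equation}\label{eq:upper}
(k+1)^2b_{k+1}-2k(k+1)b_{k+1}+kb_k\rho_k.
\end{equation}

We next bound the right side. For $r=k$ and for $r=k+1$, we have $\sum_{B_r}D=rb_r$, and hence
\[
\En^+_r=rb_r+\sum_{\xx\in B_r}\ \sum_{j:x_j=1}\bigl(\varphi_j(\xx)-1\bigr)^2.
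\]
So \eqref{eq:transport} gives $Q_k+\En^+_{k+1}-\En^+_k\ge(k+1)b_{k+1}-kb_k$. Each point of $B_{k-1}$ has $n-2k+2$ zero coordinates, so the Cauchy--Schwarz inequality gives $\En^0_{k-1}\ge kb_k\rho_k/(n-2k+2)$. The right side of \eqref{eq:reilly} is therefore at least
\begin{equation}\label{eq:lower}
(k+1)b_{k+1}-kb_k+\frac{kb_k\rho_k}{n-2k+2}.
\end{equation}
Comparing \eqref{eq:upper} with \eqref{eq:lower}, we find
\[
k(k+1)b_{k+1}\le kb_k\Bigl(1+\frac{n-2k+1}{n-2k+2}\,\rho_k\Bigr).
\]
Dividing by $kb_k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
By Lemma~\ref{lem:preorder}, Theorem~\ref{thm:general-half} applies to $B(\tau)$. Its upper bound gives
\[
\frac{\gamma_k^2}{\gamma_{k-1}\gamma_{k+1}}=\frac{k+1}{k}\cdot\frac{\rho_k}{\rho_{k+1}}
\ge\frac{k+1}{k}\cdot\frac{n-2k+2}{n-2k+1}\Bigl(1-\frac1{\rho_{k+1}}\Bigr),
\]
and its lower bound then gives \eqref{eq:half}. Since $d-k>k+1$, we have $(1+\frac1k)(1-\frac1{d-k})>1$, which proves strict log-concavity. Finally, $q\ge d$ and $d-k\ge d/2$, so
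\[
\Bigl(1-\frac1{d-k}\Bigr)\Big/\Bigl(1+\frac1{q-k}\Bigr)\ge1-\frac2{d-k}\ge1-\frac4d.\qedhere
\]
\end{proof}

It remains to establish the transport lemma.

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
Fix a set $M$ of $d$ disjoint free pairs. For $\xx\in B$, let $M(\xx)$ be the set of $(i,l)\in M$ with $x_i=x_l=0$, and let $f(\xx):=|M(\xx)|$. For $\xx\in B_k$, we have $f(\xx)\ge d-2k\ge3$. Each $(i,l)\in M(\xx)$ defines a \emph{step} from $\xx$ to $\xx':=\xx-\ee_i+\ee_l\in B_{k+1}$.

Suppose that exactly $m\ge1$ steps end at a given $\xx'\in B_{k+1}$. They use $m$ distinct pairs of $M$, each contained in the support of $\xx'$. This support has $2k+2$ elements. Hence $m\le k+1$, and the support meets at most $2k+2-m$ pairs of $M$. The starting point $\xx$ of any of these steps therefore satisfies
\begin{equation}\label{eq:load}
f(\xx)=f(\xx')+1\ge d-2k-1+m\ge m+2.
\end{equation}

Give each step starting at $\xx$ the weight $1/f(\xx)$. The total weight is $b_k$. By \eqref{eq:load}, the weight arriving at $\xx'$ is at most $m/(d-2k-1+m)\le(k+1)/(d-k)$. This proves the first statement.

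For the second, consider a step from $\xx$ to $\xx'$ along $(i,l)$, together with an index $j$ such that $x_j=1$. Put $\zz:=\xx-\ee_i-\ee_j$. Then $\zz\in Z_k$, $x'_j=1$, and
\[
\xx=\zz+\ee_i+\ee_j,\qquad\xx'=\zz+\ee_l+\ee_j.
\]
By \eqref{eq:decomposition},
\[
\varphi_j(\xx)-1=\delta_\zz(i,j)-\delta_\zz(l,j)+\bigl(\varphi_j(\xx')-1\bigr).
\]
The Cauchy--Schwarz inequality with the weights $1$, $1$, and $f(\xx)-2$ gives
\begin{equation}\label{eq:one-step}
\frac{(\varphi_j(\xx)-1)^2}{f(\xx)}\le\delta_\zz(i,j)^2+\delta_\zz(l,j)^2+\frac{(\varphi_j(\xx')-1)^2}{f(\xx)-2}.
\end{equation}

Sum \eqref{eq:one-step} over all steps and all such $j$. The left sides add up to the left side of \eqref{eq:transport}.

On the right, each term $\delta_\zz(a,j)^2$ occurs at most once. Indeed, $a$ lies in at most one pair $(i,l)$ of $M$, and the step must then start at $\zz+\ee_i+\ee_j$. By \eqref{eq:local}, these terms add up to at most $Q_k$.

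Finally, for fixed $\xx'$ and $j$, the term $(\varphi_j(\xx')-1)^2$ occurs at most $m$ times. By \eqref{eq:load}, its coefficient is at most $1/m$ each time. This proves \eqref{eq:transport}.
\end{proof}

\section{An inequality at every index}

When the identities \eqref{eq:reilly} are added over all lower levels, the negative terms telescope. No free pairs are needed for this.

\begin{theorem}[Spheres and balls]\label{thm:general-sums}
Let $B$ be a centered $M$-convex set, and write $s_k:=b_0+\dots+b_k$. Then, for every $k\ge1$,
\[
\frac{(k+1)b_{k+1}}{s_k}\le\frac{kb_k}{s_{k-1}}.
\]
\end{theorem}

\begin{proof}
We may assume that $b_{k+1}>0$. Then $b_k>0$, by an exchange toward $\mathbf 0$. Add the identities \eqref{eq:reilly} for the indices $1,\dots,k$, and discard the nonnegative terms $Q_r$ and $\En^0_{r-1}$. This gives
\[
\sum_{r=2}^{k+1}\sum_{B_r}D^2+2\sum_{r=1}^k\sum_{B_r}DU+\sum_{r=0}^{k-1}\sum_{B_r}U^2\ \ge\ \En^+_{k+1}-\En^+_1.
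\]
We have $D=0$ on $B_0$ and $\En^+_1=\sum_{B_1}D^2$. By the Cauchy--Schwarz inequality, $\En^+_{k+1}\ge\frac1{k+1}\sum_{B_{k+1}}D^2$. Hence every $g$ satisfies
\begin{equation}\label{eq:ball}
\sum_{r=0}^k\sum_{B_r}(D+U)^2+\frac k{k+1}\sum_{B_{k+1}}D^2\ \ge\ \sum_{B_k}U^2.
\end{equation}

By Lemmas~\ref{lem:poisson} and~\ref{lem:connected}, we can choose $g$ with $D+U=-1/s_k$ on $B_0\cup\dots\cup B_k$ and $D=1/b_{k+1}$ on $B_{k+1}$. Then $\sum_{B_k}U=-1$ by \eqref{eq:conservation}, so $\sum_{B_k}U^2\ge1/b_k$. Now \eqref{eq:ball} gives
\[
\frac k{(k+1)b_{k+1}}\ \ge\ \frac1{b_k}-\frac1{s_k}=\frac{s_{k-1}}{b_ks_k},
\]
which is the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
The inequality is Theorem~\ref{thm:general-sums} for $B(\tau)$. It shows that the ratios $\Gamma_k/\Gamma_{k-1}=1+\gamma_k/\Gamma_{k-1}$ are nonincreasing, so the partial sums are log-concave.

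Let $\mu_k:=\Gamma_{k-1}/k$ be the average of $\gamma_0,\dots,\gamma_{k-1}$. The inequality says that $\gamma_{k+1}/\mu_{k+1}\le\gamma_k/\mu_k$. If $\gamma_k\le\mu_k$, then $\mu_{k+1}\le\mu_k$, and therefore both $\gamma_{k+1}\le\gamma_k$ and $\gamma_{k+1}\le\mu_{k+1}$. The last statement follows by induction.
\end{proof}

\end{document}
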